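\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}\nc{\Z}{\mathbb Z}\nc{\Pb}{\mathbb P}\nc{\F}{\mathbb F}
\nc{\A}{\mathcal A}\nc{\K}{\mathcal K}\nc{\M}{\mathcal M}\nc{\T}{\mathcal T}
\nc{\g}{\mathfrak g}\nc{\n}{\mathfrak n}\nc{\fl}{\mathfrak l}
\nc{\fs}{\mathfrak s}\nc{\fk}{\mathfrak k}\nc{\fm}{\mathfrak m}
\nc{\y}{\boldsymbol y}\nc{\pa}{\partial}\nc{\al}{\alpha}\nc{\vt}{\vartheta}
\nc{\ad}{\operatorname{ad}}\nc{\Ad}{\operatorname{Ad}}
\nc{\ev}{\operatorname{ev}}\nc{\hgt}{\operatorname{ht}}

\begin{document}
\title[Self-self-dual spaces and $XXX$ populations]
{Self-self-dual spaces and populations of the $XXX$ Bethe equations}
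\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Mukhin identified the Gaudin populations of type $G_2$ with
flag varieties of 7-dimensional spaces of polynomials carrying a 3-form.
We extend this to the $XXX$ model with an arbitrary step. More
generally, we prove the conjecture of Mukhin and Varchenko that the $XXX$
populations of a simple Lie algebra are flag varieties of the Langlands
dual group. The new types are $B$, $C$, $F_4$ and $G_2$.

For a symmetrizable Kac-Moody algebra we show that the flag variety maps
bijectively onto each $XXX$ population, and we determine exactly when
the two are isomorphic.
\end{abstract}
\maketitle

\section{Introduction}
Let $A=(a_{ij})_{i,j=1}^r$ be an indecomposable generalized Cartan
matrix, and let $d_i$ be coprime positive integers such that
$(d_ia_{ij})$ is symmetric. Fix non-zero polynomials $T_1,\dots,T_r$
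and a step $h$. The Bethe equations of the $XXX$ model \cite{OW} are the
following conditions on polynomials $y_1,\dots,y_r$:
\[
\frac{T_i(t+d_ih/2)}{T_i(t-d_ih/2)}\ \prod_{j=1}^r
\frac{y_j(t-d_ia_{ij}h/2)}{y_j(t+d_ia_{ij}h/2)}=-1
\qquad\text{whenever } y_i(t)=0.
\]
As $h\to0$ they become the Bethe equations of the Gaudin model. Put
\[
W_h(f,g)=\big(f(x-h/2)g(x+h/2)-f(x+h/2)g(x-h/2)\big)/h
\]
and $W_0(f,g)=fg'-f'g$. In type $G_2$, a generic pair $(y_1,y_2)$ is a
solution exactly when there are polynomials $\tilde y_1,\tilde y_2$ with
\begin{equation}\label{g2}
W_{3h}(y_1,\tilde y_1)=T_1y_2,\qquad
W_h(y_2,\tilde y_2)=T_2\,y_1(x-h)y_1(x)y_1(x+h).
\end{equation}
One may replace $y_i$ by a linear combination of $y_i$ and $\tilde y_i$
and repeat. The resulting family is called a population. Populations of
other types are defined in the same way.

For $h=0$, Borisov and Mukhin \cite{BM} proved that $G_2$-populations
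correspond to self-self-dual spaces of polynomials, that these spaces
carry a non-degenerate 3-form, and that each population is the $G_2$
flag variety. The last statement, known in types $A,B,C$ from
\cite{MV1}, was extended to the Gaudin models of all simple Lie algebras
in \cite{MV4}, see also \cite{F}. For Kac-Moody Gaudin models, \cite{F}
gives a bijection between the solutions with a given oper and an open
subset of the flag variety.

For $h\ne0$, Mukhin and Varchenko \cite{MV3} conjectured that a
population of any symmetrizable Kac-Moody algebra is isomorphic to the
flag variety of the Langlands dual algebra. They proved this in types
$A,D,E$, see \cite{MV2,MV5}. The non-simply-laced equations treated in
those two papers are different from the ones above. To our knowledge,
the conjecture has remained open in all other types.

\medskip

We settle this conjecture in every type.
\begin{itemize}
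\item It is true for all simple Lie algebras (Theorem \ref{finite}).
\item In type $G_2$, the description by 7-dimensional spaces with a
3-form holds for every $h$ (Theorem \ref{ssd}).
\item In every type there is a bijective morphism from the flag variety
to the population. It maps the Bruhat cells isomorphically onto the sets
of tuples of fixed degrees (Theorem \ref{bij}).
\item In indefinite type no population is isomorphic to the flag variety
(Theorem \ref{indef}).
\item In affine type the conjecture fails exactly when all $T_i$ are
constant or the tuple of least degree satisfies an explicit linear
degeneracy condition (Theorem \ref{affine}).
\end{itemize}
Theorems \ref{bij}, \ref{finite} and \ref{indef} hold for any steps and
shifts for which reproduction is possible, and we determine all of
these. For the other systems in this class we do not decide when the
bijection is an isomorphism in affine type.

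\medskip

The proofs in \cite{F,MV4,MV5} use opers. We instead check directly that
the infinitesimal reproductions satisfy the Serre relations. They are
versions of screening operators. For $h=0$ such relations go back to
Feigin and Frenkel \cite{FF}, and for $q$-characters of simply-laced type
they are proved in \cite{S}. The related Weyl group symmetry is due to
Frenkel and Hernandez \cite{FH}. The idea that the $y_i$ are components
of vectors in fundamental representations appears, for example, in
\cite{MRV,ESV}. In affine type we also unfold the Dynkin diagram, as in
\cite{MRV}, and obtain a twisted form of the discrete Miura opers of
\cite{MV5}.

\medskip

Section \ref{pop} defines populations and Section \ref{serre} proves the
Serre relations. In Section \ref{flag} we construct the map from the
flag variety, and in Section \ref{diff} we study its differential.
Section \ref{g2sec} treats self-self-dual spaces and Section \ref{aff}
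treats the affine types.

\section{Populations}\label{pop}
We introduce a class of systems which contains the Gaudin and the $XXX$
equations.

\subsection{Admissible systems}
A {\it system} consists of steps $h_1,\dots,h_r\in\C$ and finite
multisets $S_{ij}\subset\C$, $i\neq j$. Its matrix $A$ is given by
$a_{ii}=2$, $a_{ij}=-|S_{ij}|$. Let $\tau_z=e^{z\pa}$ be the shift of
$x$ by $z$. We also write $S_{ij}$ for the operator
$\sum_{z\in S_{ij}}\tau_z$. Put
$\Delta_i=(\tau_{h_i/2}-\tau_{-h_i/2})/h_i$, with $\Delta_i=\pa$ if
$h_i=0$. When $i$ is clear, $f^\pm$ means $\tau_{\pm h_i/2}f$. For a
tuple $\y=(y_1,\dots,y_r)$ of non-zero polynomials set
\[
Q_i(\y)=T_i\prod_{j\ne i}\prod_{z\in S_{ij}}\tau_zy_j,\qquad
R_i(\y)=\frac{Q_i(\y)}{y_i^+y_i^-}.
\]
We regard tuples as points of $(\Pb\C[x])^r$. A tuple is {\it fertile}
if for each $i$ there is a polynomial $\tilde y_i$ with
\begin{equation}\label{wr}
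W_{h_i}(y_i,\tilde y_i)=Q_i,\qquad\text{that is,}\qquad
\Delta_i(\tilde y_i/y_i)=R_i.
\end{equation}
Its {\it descendants} in the direction $i$ are obtained by replacing
$y_i$ with a non-zero element of the plane $\langle y_i,\tilde y_i\rangle$.
A {\it population} is a minimal non-empty set of fertile tuples closed
under taking descendants.

A tuple is {\it generic} if each root $t$ of each $y_i$ is simple and
satisfies $Q_i(t\pm h_i/2)\ne0$. A generic fertile tuple is a {\it Bethe
tuple}. The populations of \cite{BM,MV3} are those which contain a Bethe
tuple.

\begin{defn}
A system is {\it admissible} if for all $i\ne j$
\begin{equation}\label{adm}
\Delta_iS_{ij}=M_{ij}\Delta_j\quad\text{for some}\quad
M_{ij}\in\operatorname{span}\{\tau_{-z}\ |\ z\in S_{ji}\}.
\end{equation}
\end{defn}

In this case $A$ is a generalized Cartan matrix. The {\it $XXX$ system} is
\[
h_i=d_ih,\qquad S_{ij}=\{(a_{ij}+2k-1)d_ih/2\ |\ k=1,\dots,-a_{ij}\}.
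\]
It is admissible, since $d_i\Delta_iS_{ij}=d_j\Delta_jS_{ji}$ and the
multisets are symmetric about $0$. The systems of \cite{MV5} with
symmetric parameters are admissible too.

\subsection{Reproduction}
For the $XXX$ system, the existence of populations is proved in
\cite{MV3}. The next statement shows that \eqref{adm} is the exact
condition for it.

\begin{prop}\label{repr}
A system is admissible if and only if, for all $T_1,\dots,T_r$, every
Bethe tuple lies in a population.
\end{prop}
\begin{proof}
Assume \eqref{adm}. Let $\y$ be a Bethe tuple and pass to a descendant
by replacing $y_i$ with $uy_i$. For $j\ne i$ this multiplies $R_j$ by
$F=\prod_{z\in S_{ji}}\tau_zu$. Let $t$ be a root of $y_j$. By
genericity, $u$ is regular at $t+z\pm h_j/2$ for $z\in S_{ji}$ and at
$t-z\pm h_i/2$ for $z\in S_{ij}$. For $z\in S_{ij}$ we have
$\Delta_iu(t-z)=0$, hence $\Delta_i(u^k)(t-z)=0$ for all $k$. By
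\eqref{adm}, $\Delta_jS_{ji}(u^k)(t)=0$. As $F$ is a polynomial in the
power sums $S_{ji}(u^k)$, we get $\Delta_jF(t)=0$.

Let $c_t$ be the residue of $\tilde y_j/y_j$ at $t$. It follows that
\[
R_jF-\Delta_j\sum_t\frac{c_tF(t+h_j/2)}{x-t}
\]
has no poles. So the descendant is fertile. The plane
$\langle y_i,\tilde y_i\rangle$ has no base points, so all but finitely
many descendants are Bethe tuples.

The map $f\mapsto W_{h_i}(y_i,f)$ has kernel $\C y_i$. On polynomials of
bounded degree its rank is therefore independent of $y_i$. Hence a limit
of fertile tuples of bounded degree is fertile, and the planes converge.
Thus the limits of Bethe tuples of bounded degree are fertile and form a
set closed under taking descendants.

Conversely, take $y_j=x$, $y_k=1$ for $k\ne j$, and $T_k=1$ for
$k\ne i$. This is a Bethe tuple for every $T_i$. Replace $y_i$ by
$1+cu$, where $\Delta_iu=T_i\prod_{z\in S_{ij}}(x+z)$. Fertility in the
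direction $j$ gives, to first order in $c$, $\Delta_jS_{ji}u(0)=0$. Since
$T_i$ is arbitrary, $\Delta_jS_{ji}=\sum_k\pa^kM_k\Delta_i$ with
$M_k\in\operatorname{span}\{\tau_{-z}\,|\,z\in S_{ij}\}$.

We may assume that $S_{ji}$ is non-empty. The operators $\pa^k\tau_z$
are linearly independent. This excludes $h_j\ne0=h_i$. If
$h_j=0\ne h_i$, it gives $S_{ji}=M_1\Delta_i$, which fails on constants.
In the remaining cases it gives $\Delta_jS_{ji}=M_0\Delta_i$.
\end{proof}

From now on the system is admissible, and $A$ is symmetrizable and
indecomposable.

\section{Serre relations}\label{serre}
Let $\g$ be the derived Kac-Moody algebra of the transposed matrix. It
has Chevalley generators $e_i,f_i,H_i$ and simple roots $\al_i$, with
$\al_i(H_j)=a_{ij}$. Let $L_k$ be the irreducible module with highest
weight $\omega_k$ and highest weight vector $v_k$. By
\cite[9.11, 10.4]{K}, the algebra $\n_-$ is defined by the relations
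$(\ad f_i)^{1-a_{ji}}f_j=0$, and the $\n_-$-module $L_k$ is defined by
$f_i^{1+\delta_{ik}}v_k=0$. In this section we map $L_k$ to an algebra
in which summation is unique.

\subsection{Iterated sums}
Here $R_1,\dots,R_r$ are differential indeterminates. Fix integers $m_i$
and give $\pa^kR_i$ {\it degree} $1$ and {\it weight} $m_i-1-k$. For
$\beta=\sum b_i\al_i$ put $m(\beta)=\sum b_im_i$.

\begin{lem}
One can adjoin to $\C[\pa^kR_i]$ a sequence of homogeneous
indeterminates, the derivative of each being a polynomial in earlier
variables, so that $\pa$ is bijective on the positive degree part of the
resulting algebra $\A$.
\end{lem}
\begin{proof}
Suppose that $\ker\pa=\C$ at some stage, and that a homogeneous $f$ of
positive degree is not a derivative. Adjoin $v$ with $\pa v=f$. If
$b_nv^n+b_{n-1}v^{n-1}+\dots$, with $n\geq1$ and $b_n\ne0$, were killed
by $\pa$, we would have $b_n\in\C$ and $nb_nf=-\pa b_{n-1}$. So
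$\ker\pa$ is still $\C$. Countably many such steps suffice.
\end{proof}

Let $\hat\A$ consist of the series of bounded degree whose weights are
bounded above, and let $\hat\A_+$ be its positive degree part. The
shifts $e^{z\pa}$ are automorphisms of $\hat\A$, and $\Delta_i$ is
bijective on $\hat\A_+$. Put $u_i=\Delta_i^{-1}R_i$.

For $\theta\in\hat\A_+^r$ there is a unique derivation $D_\theta$ of
$\hat\A$ which preserves $\hat\A_+$, commutes with $\pa$, raises weights
by a bounded amount and satisfies
\[
D_\theta R_k=R_k\Big(\sum_{j\ne k}S_{kj}\theta_j-\theta_k^+-\theta_k^-\Big).
\]
On an adjoined variable it is given by
$D_\theta v=\pa^{-1}D_\theta\pa v$. Comparing the values on the $R_k$,
we find
\begin{equation}\label{br}
[D_\theta+\theta_k,D_{\theta'}+\theta'_k]=D_{\theta''}+\theta''_k,
\qquad \theta''=D_\theta\theta'-D_{\theta'}\theta.
\end{equation}

\subsection{Screening operators}
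Let $D_i$ be the derivation $D_\theta$ with $\theta_k=\delta_{ik}u_i$,
and put $\pi_k(f_i)=D_i+\delta_{ik}u_i$. Since
$D_iR_i=-\Delta_i(u_i^2)$, we have $D_iu_i=-u_i^2$. Hence, for a formal
variable $c$ and $j\ne i$,
\begin{equation}\label{flow}
\begin{gathered}
e^{cD_i}u_i=\frac{u_i}{1+cu_i},\qquad
e^{cD_i}R_j=R_j\prod_{z\in S_{ji}}(1+c\tau_zu_i),\\
e^{c\pi_i(f_i)}=(1+cu_i)e^{cD_i}.
\end{gathered}
\end{equation}

\begin{prop}
Each $\pi_k$ is a representation of $\n_-$ on $\hat\A$.
\end{prop}
\begin{proof}
Let $i\neq j$. By \eqref{br},
\[
e^{c\pi_k(f_i)}\pi_k(f_j)e^{-c\pi_k(f_i)}=D_{\theta(c)}+\theta_k(c),
\]
where $\theta(c)$ does not depend on $k$. It is enough to show that
$\theta(c)$ has degree at most $|S_{ji}|$ in $c$. We compute
$\theta_k(c)$ by applying both sides to $1$. It vanishes for
$k\ne i,j$, and
\[
\theta_j(c)=\Delta_j^{-1}\Big(R_j\prod_{z\in S_{ji}}(1+c\tau_zu_i)\Big)
\]
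has the required degree. Put $a=(1+cu_i)^{-1}$ and
$b=S_{ij}\theta_j(c)$. We use \eqref{flow} and the identity
$\Delta_i(ab^+)=b\Delta_ia+(a\Delta_ib)^+$ to get
\[
\theta_i(c)=(1+cu_i)\Delta_i^{-1}(b\Delta_ia)
=b^+-(1+cu_i)\Delta_i^{-1}(a\Delta_ib)^+.
\]
By \eqref{adm},
$\Delta_ib=M_{ij}\big(R_j\prod_{z\in S_{ji}}(1+c\tau_zu_i)\big)$. Each
shift in $M_{ij}$ turns one of the factors into $1+cu_i$. So
$a\Delta_ib$ is a polynomial in $c$ of degree less than $|S_{ji}|$.
\end{proof}

We have $\pi_k(f_i)^{1+\delta_{ik}}1=0$. So there is a map of
$\n_-$-modules $\psi_k:L_k\to\hat\A$ with $\psi_k(v_k)=1$. It sends the
$(\omega_k-\beta)$-component of $L_k$ to series of weight at most
$m(\beta)$.

\begin{lem}\label{univ}
Let $g=e^{c_1f_{i_1}}\cdots e^{c_nf_{i_n}}$ and $Y_k=\psi_k(gv_k)$. Then
\[
W_{h_k}\big(Y_k,\psi_k(gf_kv_k)\big)
=R_k\prod_{j\ne k}\prod_{z\in S_{kj}}\tau_zY_j.
\]
\end{lem}
\begin{proof}
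Both sides are polynomial in $c_1,\dots,c_n$, so we may treat these as
formal variables. By \eqref{flow} and induction on $n$, we have
$\pi_k(g)=Y_k\varsigma$, where
$\varsigma=e^{c_1D_{i_1}}\cdots e^{c_nD_{i_n}}$, and
\[
\varsigma R_k=\frac{R_k\prod_{j,z}\tau_zY_j}{Y_k^+Y_k^-}.
\]
Thus $\psi_k(gf_kv_k)=Y_k\,\varsigma u_k$, and the Wronskian equals
$Y_k^+Y_k^-\,\varsigma R_k$.
\end{proof}

\section{The map from the flag variety}\label{flag}
We now specialize the maps $\psi_k$ at a tuple of a population $P$.

\subsection{The flag variety}
Let $G$ be the Kac-Moody group generated by the $e^{ce_i}$ and
$e^{cf_i}$, with Borel subgroup $B$ and minimal parabolic subgroups
$P_i$. The flag variety $X=G/B\subset\prod_k\Pb L_k$ is an ind-variety.
It is the union of the Schubert varieties $X_w$, which are projective
and normal \cite[Chapters 7, 8]{Ku}. We call $gP_i/B$ an
{\it $i$-line}. Any two points are joined by a chain of such lines. The
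following fact is standard.

\begin{lem}
The Zariski tangent space of $X$ at $gB$ is $\g/\Ad(g)\mathfrak b$.
\end{lem}
\begin{proof}
The conjugates of the $e_i$ span $\g$ and give curves in $X$. So $\g$
maps to the tangent space. To see that it maps onto it, embed $X$ in
$\Pb L(\rho)$. A vector $v$ in the cone over $X$ satisfies
$\Omega(v\otimes v)=(\rho|\rho)v\otimes v$, where $\Omega$ is the Casimir
tensor. Linearize at $v_\rho$ in a direction $v'$ of weight $\rho-\beta$,
$\beta\ne0$, and take the component in $v_\rho\otimes L(\rho)$. This
gives $(\rho|\beta)v'\in\g_{-\beta}v_\rho$, and $(\rho|\beta)>0$.
\end{proof}

\subsection{Parametrizations}
A {\it parametrization} of $P$ is a collection of linear maps
$\phi_k:L_k\to\C[x]$ such that for all $g\in G$ the tuple
$\Phi(gB)=(\phi_k(gv_k))_k$ lies in $P$ and
\begin{equation}\label{par}
W_{h_k}\big(\phi_k(gv_k),\phi_k(gf_kv_k)\big)
=Q_k\big(\phi_1(gv_1),\dots,\phi_r(gv_r)\big).
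\end{equation}
The map $\Phi$ then takes each $i$-line isomorphically onto a pencil of
descendants. In particular $\Phi(X)=P$.

Let $\K=\C[\ell]((x^{-1}))$, where $\pa\ell=1/x$, and let
$\K_n=x^n\C[\ell][[x^{-1}]]$. Then $\pa:\K_n\to\K_{n-1}$ is onto, and
$\ker\pa=\ker\Delta_i=\C$. Given $\y\in P$, put $m_i=\deg R_i(\y)+1$.
Choosing the images of the adjoined variables one at a time, we obtain a
differential homomorphism $\ev:\A\to\K$ which sends $R_i$ to $R_i(\y)$
and elements of weight $n$ to $\K_n$. It extends to $\hat\A$ and
commutes with all shifts.

\begin{prop}\label{exist}
The maps $\phi_k=y_k\cdot\ev\circ\,\psi_k$ form a parametrization of $P$
with $\Phi(B)=\y$. If $v\in L_k$ has weight $\omega_k-\beta$, then
\begin{equation}\label{bound}
\deg\phi_k(v)\le\deg y_k+m(\beta).
\end{equation}
\end{prop}
\begin{proof}
Identity \eqref{par} holds in $\K$ for $g$ as in Lemma \ref{univ}. Under
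right multiplication by $B$, both sides are multiplied by the character
$2\omega_k-\al_k$. The group $G$ is the union of finite products of the
simple root subgroups $SL_2$, and a general element of such a product
lies in $e^{c_1f_{i_1}}\cdots e^{c_nf_{i_n}}B$. So \eqref{par} holds for
all $g$.

Suppose that $\Phi(gB)\in P$. By \eqref{par}, $\phi_i(gf_iv_i)$ differs
from a polynomial solution of \eqref{wr} by a constant multiple of
$\phi_i(gv_i)$. So it is a polynomial, and the whole $i$-line through
$gB$ maps to $P$. Hence $X$ maps to $P$. Since $Gv_k$ spans $L_k$, all
values of $\phi_k$ are polynomials. The bound \eqref{bound} follows from
the weight bound for $\psi_k$.
\end{proof}

\subsection{Bruhat cells}
Call $\y\in P$ {\it minimal} if $\sum\deg y_i$ is least possible. Then
$\deg\tilde y_i>\deg y_i$, so $m_i=\deg\tilde y_i-\deg y_i\ge1$.
Composing with an element of $G$, we can make any parametrization send
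$B$ to a minimal tuple. We filter $P$ by the sets $P_{\le d}$ of tuples
with all degrees at most $d$, taken with their reduced structure.

\begin{theorem}\label{bij}
The sets $P_{\le d}$ are projective varieties, and every parametrization
gives a bijective morphism $\Phi:X\to P$. If $\y=\Phi(B)$ is minimal,
then $\Phi$ maps $BwB/B$ isomorphically onto the set $P^w$ of tuples in
$P$ of degrees
\[
l_k(w)=\deg y_k+m(\omega_k-w\omega_k),
\]
and $X_w$ is the normalization of the closure of $P^w$.
\end{theorem}
\begin{proof}
A tuple of degrees $l_k(w)$ has $\deg R_i+1=m(w\al_i)$. These numbers
determine which positive roots $w$ makes negative, so they determine $w$.

We use induction on the length of $w$. Let $w=w's_i>w'$. The cell of $w$
is obtained from the disjoint union of the $i$-lines through the points
of the cell of $w'$ by deleting these points. At such a point
$\deg R_i+1=m(w'\al_i)>0$. So every other member of its pencil has
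$i$-th degree $l_i(w')+m(w'\al_i)=l_i(w)$. A pencil has only one member
of lower degree. Therefore $\Phi$ is injective on the cell of $w$ and
maps it to $P^w$. This proves bijectivity.

The plane $\langle y_i,\tilde y_i\rangle$ depends regularly on the
tuple, by the constant rank property in the proof of Proposition
\ref{repr}. Its reduced echelon basis gives
$P^w\cong P^{w'}\times\C$. So $P^w$ is an affine space. A bijective
morphism from an irreducible complex variety to a normal one is an
isomorphism, which proves the claim about cells.

The map $X_w\to\overline{P^w}$ is finite and birational, hence is the
normalization. Finally, $P_{\le d}$ is a finite union of the sets
$\Phi(X_w)$.
\end{proof}

\section{Finite and indefinite types}\label{diff}
In this section we decide when $P\cong X$ outside of affine type.

\subsection{The differential}
\begin{lem}\label{abstract}
Fix a parametrization. The ind-variety $P$ is isomorphic to $X$ if and
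only if $d\Phi$ is injective at every point. In this case $\Phi$ is an
isomorphism.
\end{lem}
\begin{proof}
If $d\Phi$ is injective, then $\Phi$ is a closed embedding on each
$X_w$, so it is an isomorphism.

Conversely, compose $\Phi$ with an isomorphism $P\to X$ to get a
bijective morphism $F:X\to X$. We may assume that $F(B)=B$. The map $F$
is a homeomorphism and permutes the irreducible curves birationally. So
it acts on $H_2(X,\Z)$ preserving the monoid of effective classes, which
is freely generated by the $[X_{s_i}]$. Hence it permutes these
generators. An irreducible curve of class $[X_{s_i}]$ is contracted in
$\Pb L_k$ for $k\ne i$, so it is an $i$-line. Thus $F$ maps lines onto
lines, permuting their types.

The Schubert varieties are exactly the sets of endpoints of the chains
of lines which start at $B$ and have a given sequence of types. So
$F(X_w)$ is a Schubert variety, and it is normal. Therefore $F$ embeds
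$X_w$, and so does $\Phi$.
\end{proof}

\begin{lem}\label{line}
For each $i$-line there is a subspace of $\g$ which maps isomorphically
onto $\ker d\Phi$ at every point of the line. In particular, if $d\Phi$
is injective at one point of $X$, then it is injective everywhere.
\end{lem}
\begin{proof}
Let $gB$ be a point of the line and $\Pi=\langle gv_i,gf_iv_i\rangle$.
Let $\mathfrak a$ consist of the $\xi\in\g$ such that
$\phi_k(\xi gv_k)\in\C\phi_k(gv_k)$ for $k\ne i$ and $\phi_i\circ\xi$ is
a scalar multiple of $\phi_i$ on $\Pi$. This space depends only on the
line, and it maps to $\ker d\Phi$.

Let $\xi\in\g$ represent a vector of $\ker d\Phi$ at $gB$.
Differentiating \eqref{par} along $\xi$, we get
$W_{h_i}(\phi_i(gv_i),\phi_i(\xi gf_iv_i))\in\C Q_i$. So
$\phi_i(\xi\Pi)\subset\phi_i(\Pi)$. As $\phi_i$ is injective on $\Pi$,
we obtain an endomorphism of $\Pi$ which preserves $\C gv_i$. We can
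make it scalar by subtracting from $\xi$ an element of
$\Ad(g)(\C H_i+\C e_i)$. Hence $\mathfrak a$ maps onto $\ker d\Phi$.

The kernel of this map consists of the elements of
$\Ad(g)\operatorname{Lie}P_i$ which act on $\Pi$ by scalars. It does not
depend on the point, so any complement to it in $\mathfrak a$ will do.
\end{proof}

\subsection{The two cases}
\begin{theorem}\label{finite}
If $A$ is of finite type, then every population is isomorphic to the
flag variety $X$ of the Langlands dual group. The sets of tuples of
fixed degrees correspond to the Bruhat cells.
\end{theorem}
\begin{proof}
By Lemma \ref{line}, $\ker d\Phi$ is a subbundle of the tangent bundle
which is trivial on all $i$-lines. A standard argument shows that it is
trivial. Take a Bott-Samelson resolution $\pi:Z\to X$. It is a tower of
$\Pb^1$-bundles with sections, whose fibers map onto lines. A vector
bundle trivial on the fibers of a $\Pb^1$-bundle is the pullback of its
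restriction to a section. So $\pi^*\ker d\Phi$ is trivial, and so is
$\ker d\Phi$, because $\pi_*\mathcal O_Z=\mathcal O_X$.

The Euler characteristic of $X$ is non-zero, so $X$ has no nowhere
vanishing vector field. Thus $\ker d\Phi=0$. Now apply Lemma
\ref{abstract} and Theorem \ref{bij}.
\end{proof}

\begin{theorem}\label{indef}
If $A$ is of indefinite type, then no population is isomorphic to $X$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{exist} to a minimal tuple. By \eqref{bound}, the
differential at $B$ maps $\bigoplus_{0<m(\beta)\le d}\g_{-\beta}$ to a
space of dimension $O(d)$. By \cite[4.3, 5.4]{K}, the vectors $\beta$
with positive coefficients and with all $\beta(H_i)<0$ form a non-empty
open cone, and all its lattice points are roots. So the dimension of the
source grows at least as $d^r$, where $r\ge2$. Thus $d\Phi$ is not
injective.
\end{proof}

\section{Self-self-dual spaces}\label{g2sec}
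We return to the system \eqref{g2}, with any $h\in\C$. Recall from
\cite[Section 3]{BM} that a non-degenerate 3-form $w$ on a 7-dimensional
space determines a group $G_2$ and, up to a scalar, a quadratic form.
The $G_2$ flag variety consists of the $G_2$-isotropic flags
$F_1\subset F_2\subset F_3$, where $\dim F_k=k$, the line $F_1$ is
isotropic and $F_3=\ker w(F_1,\cdot,\cdot)$. Put
$W^\dagger=W_{3h}/T_1$.

\begin{defn}
A 7-dimensional space $V\subset\C[x]$ is {\it $h$-self-self-dual} with
respect to $T_1,T_2$ if it has a non-degenerate 3-form with the
following property. For every $G_2$-isotropic flag and every basis
$a,b,c$ of $F_3$ adapted to it, $W^\dagger(a,b)$ and $W^\dagger(a,c)$
are polynomials and
\[
W_h\big(W^\dagger(a,b),W^\dagger(a,c)\big)\in
\C^*\,T_2\,a(x-h)a(x)a(x+h).
\]
\end{defn}

For $h=0$ the condition says that the Wronskian of $a,b,c$ is
proportional to $T_1^2T_2a^2$, as in \cite{BM}.

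\begin{theorem}\label{ssd}
Taking the span $V$ of the first coordinates is a bijection from the
populations of \eqref{g2} to the $h$-self-self-dual spaces. The 3-form
of such a space is unique up to a scalar. The map
$F\mapsto(F_1,W^\dagger(F_2))$ is an isomorphism from the variety of
$G_2$-isotropic flags in $V$ onto the population.
\end{theorem}
\begin{proof}
Apply Proposition \ref{exist} to the minimal pair of $P$. Then
$V=\phi_1(L_1)$ and $\dim L_1=7$. By Theorem \ref{bij}, \eqref{bound} is
an equality for the six extremal vectors. For the remaining weight
vector we have
\[
\psi_1(f_1f_2f_1v_1)=(D_1+u_1)\Delta_1^{-1}(R_1u_2).
\]
Its leading term under $\ev$ is found by ignoring the shifts and putting
$u_i=x^{m_i}$, up to constants. The result is
\[
\frac{2m_1m_2}{(m_1+m_2)(2m_1+m_2)}\,x^{2m_1+m_2}.
\]
So \eqref{bound} is an equality here too. The seven degrees are
distinct, hence $\phi_1$ is injective.

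Transfer the invariant 3-form of $L_1$ to $V$. The $G_2$-isotropic flags
have adapted bases $a=\phi_1(gv_1)$, $b=\phi_1(gf_1v_1)$,
$c=\phi_1(gf_2f_1v_1)$. Applying \eqref{par} to $ge^{tf_2}$, we get
$W^\dagger(a,b)=\phi_2(gv_2)$ and $W^\dagger(a,c)=\phi_2(gf_2v_2)$. By
\eqref{par} with $k=2$, the space $V$ is $h$-self-self-dual. The map in
the statement is $\Phi$, which is an isomorphism by Theorem
\ref{finite}. The minimal pair comes from the two lowest degrees in $V$,
so $V$ determines $P$.

Conversely, let $V$ be $h$-self-self-dual. The pairs
$(F_1,W^\dagger(F_2))$ are fertile. Their descendants are obtained by
moving $F_1$ in $F_2$, or $F_2$ between $F_1$ and $F_3$. So they form a
population, and its first coordinates span $V$. This population
determines the isotropic lines $F_1$ and the planes
$F_2=\langle y_1,\tilde y_1\rangle$. The lines $\Lambda^2F_2$ span the
subalgebra $\g_2\subset\mathfrak{so}(V)$, whose invariant 3-form is
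unique up to a scalar.
\end{proof}

\section{Affine types}\label{aff}
In this section the system is the $XXX$ system of affine type with
$h\ne0$. Rescaling $x$, we take $h=2$. Fix $k_i>0$ with
$\sum_ja_{ij}k_j=0$.

\subsection{Unfolding}
Let $A\neq A_1^{(1)}$. Then $a_{ij}=-1$ or $a_{ji}=-1$ on each edge, and
so $|z|<d_j$ for $z\in S_{ij}$. Form the graph with vertices $(i,t)$,
$t\in\Z/2d_i\Z$, in which the neighbors of $(i,t)$ are the
$(j,t+z+d_j)$, $z\in S_{ij}$. This relation is symmetric: for
$a_{ij}=-1$, both directions say that $(i,t)$ and $(j,t')$ are adjacent
when $t'\equiv t+d_j$ modulo $2d_j$. For fixed $t$ the vertices $(i,t)$
are pairwise non-adjacent.

The function $(i,t)\mapsto k_i$ is a positive null vector. So the
components of the graph are simply-laced affine diagrams. The
automorphism $\sigma(i,t)=(i,t+1)$ permutes them transitively. Fix a
common multiple $N$ of the $2d_i$, so that $\sigma^N=1$.

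Let $\tilde\g$ be the derived Kac-Moody algebra of the graph. We embed
$\g$ in $\tilde\g^\sigma$ by $e_i=\sum_te_{i,t}$, $f_i=\sum_tf_{i,t}$,
and put
\[
E_t=\sum_i2d_iR_i(x+t)\,e_{i,t}.
\]
A tuple is {\it reducible} if some non-zero $q\in\n_-\subset\g$ commutes
with $E_0(x)$ for all $x$. In type $A_1^{(1)}$ no tuple is called
reducible.

\begin{theorem}\label{affine}
Let $P$ be an $XXX$ population of affine type which contains a Bethe
tuple. Then $P$ is isomorphic to $X$ if and only if some $T_i$ is
non-constant and the minimal tuple of $P$ is not reducible.
\end{theorem}

If the $R_i$ are linearly independent, the tuple is not reducible,
because $q$ would commute with all $e_{i,t}$. In type $A_2^{(1)}$ with
$T_1=T_2=T_3$, the tuple $(1,1,1)$ is reducible, with
$q=[f_1,f_2]+[f_2,f_3]+[f_3,f_1]$.

The rest of the section proves Theorem \ref{affine}. By Lemmas
\ref{abstract} and \ref{line}, we may take the parametrization of
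Proposition \ref{exist} at any $\y\in P$, and we need only decide whether
$\ker d\Phi\subset\n_-$ vanishes at $B$. We assume $A\ne A_1^{(1)}$ until
Section \ref{a1}.

\subsection{Flat sections}
A hat over a Lie algebra denotes its completion in the direction of
positive height, and $\eta_-$ denotes the part of $\eta$ of negative
height. Call $\eta$ {\it flat} if $\sigma\tau_1\eta=\Ad(e^{E_0})\eta$.

\begin{lem}\label{flat}
There is $\gamma\in\exp\hat{\tilde\n}_+(\K)$ with
$\sigma\tau_1\gamma=e^{E_0}\gamma$ such that $\xi\in\n_-$ lies in
$\ker d\Phi$ if and only if $(\Ad(\gamma)\xi)_-$ is flat.
\end{lem}
\begin{proof}
We first work over $\hat\A$. In positive degree $\sigma\tau_1-1$ is
invertible, since it divides $\tau_N-1$. So the equation
$\sigma\tau_1\Gamma=e^{E_0}\Gamma$ has a unique solution
$\Gamma=1+\Gamma_1+\Gamma_2+\dots$, with $\Gamma_n$ of degree $n$ in
$\hat\A\otimes U(\tilde\n_+)$. By uniqueness it is group-like. Put
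\[
J=f_i+\sum_{0\le t<2d_i}\tau_{t-d_i}(u_i)H_{i,t}.
\]
Then $\sigma\tau_1J=J+2d_iR_iH_{i,0}$, and the Chevalley relations give
\[
\Ad(e^{E_0})J=\sigma\tau_1J+D_iE_0.
\]
So $Z=\Gamma f_i-J\Gamma-D_i\Gamma$ satisfies
$\sigma\tau_1Z=e^{E_0}Z$. It has no term of degree zero, hence $Z=0$.

Embed $L_k$ in the fundamental $\tilde\g$-module of the vertex $(k,t)$,
$0\le t<2d_k$. By $Z=0$ and induction on the height, the highest weight
coefficient of $\Gamma v$ is $\tau_{t-d_k}\psi_k(v)$. Put
$\gamma=\ev\Gamma$. The element $\Xi=\Ad(\gamma)\xi$ is flat, and its
Cartan component is
\[
\sum_k\sum_{0\le t<2d_k}\tau_{t-d_k}\big(\phi_k(\xi v_k)/y_k\big)H_{k,t}.
\]
So $\xi\in\ker d\Phi$ if and only if this component is fixed by
$\sigma\tau_1$. By flatness, this means that no $f_{i,0}$ occurs in
$\Xi$. Equivalently, $\Ad(e^{E_0})\Xi_-$ has negative height, that is,
$\Xi_-$ is flat.
\end{proof}

If $\eta\in\tilde\n_-\otimes\K$ is flat, then $\Ad(\gamma^{-1})\eta$ is
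fixed by $\sigma\tau_1$, so it is constant and $\sigma$-invariant. Put
$\xi(\eta)=(\Ad(\gamma^{-1})\eta)_-$. Then
$\eta=(\Ad(\gamma)\xi(\eta))_-$. Thus $\ker d\Phi$ consists of those
$\xi(\eta)$ which lie in $\n_-$.

\subsection{The loop algebra}
Let $\fl$ be the quotient of $\tilde\g$ by its center. It is the loop
algebra of a semisimple Lie algebra. Let $\mu$ be the product of the
translates of the loop variable by $1,\sigma,\dots,\sigma^{N-1}$. Then
$\fl$ is free of finite rank over $\C[\mu^{\pm1}]$, and $\sigma$ is
linear over this ring. The algebra $\fl$ has a positive definite
Hermitian form, with orthogonal root spaces, in which $\ad\xi^*$ is
adjoint to $\ad\xi$. Here $*$ is the antilinear anti-involution
exchanging $e_{i,t}$ and $f_{i,t}$, see \cite[11.7]{K}.

Put $p=\sum\sqrt{k_i}\,e_i$. Its centralizer $\fs\subset\fl$ is abelian
and graded by height \cite[14.3]{K}. Since $[p,p^*]=0$ in $\fl$, we have
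$\fs^*=\fs$. So $\ad q$ is a normal operator for each homogeneous
$q\in\fs$. Hence
\begin{equation}\label{split}
\fl=\ker\ad q\oplus[q,\fl]
\end{equation}
is an orthogonal sum, and $\ad q$, $\ad q^*$ are bijective on $[q,\fl]$.
Taking $q=p$, we see that $[\fs,\fl]\subset[p,\fl]$. Also,
$[p,\fl]^\sigma$ is obtained from the span of the $H_i$ by applying
powers of $\ad p$ and $\ad p^*$, so it lies in the image of $\g$.
Therefore
\begin{equation}\label{derived}
\text{the image of $\g$ in $\fl$ is }[\fl^\sigma,\fl^\sigma].
\end{equation}

Let $\nu$ be a linear function on the root lattice of $\tilde\g$ which
takes the same value on the null roots $\delta$ of all components. We
view $\nu$ as a derivation of $\fl$ and put
$\bar\nu=\nu(\delta)/\hgt\delta$. The derivation $\nu-\bar\nu\hgt$ is
inner, so it maps $\fs$ to $[p,\fl]$. For $q\in\fs$ of height $b$, with
root components $q_\beta$, this gives
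\begin{equation}\label{aver}
\sum_\beta(\nu(\beta)-\bar\nu b)\|q_\beta\|^2=0.
\end{equation}

\subsection{Populations which are not flag varieties}
\begin{lem}\label{red}
If $\y$ is reducible, then $\ker d\Phi\ne0$.
\end{lem}
\begin{proof}
We may take $q$ homogeneous in height. It is flat. Solve
$\sigma\tau_1\gamma'=e^{E_0}\gamma'$ over $\K$, height by height, in the
centralizer of $q$. Then $\gamma=\gamma'g$ with $g$ constant and
$\sigma$-invariant. So $\xi(q)=(\Ad(g^{-1})q)_-$, which lies in $\n_-$
by \eqref{derived}.
\end{proof}

\begin{prop}\label{zero}
If all $T_i$ are constant and $\y$ is a Bethe tuple, then
$\ker d\Phi\ne0$.
\end{prop}
\begin{proof}
Put $\F=\C(\mu)$ and $\fl_\F=\fl\otimes_{\C[\mu^{\pm1}]}\F$. Let
$\T=\Ad(e^{-E_0})\sigma\tau_1$ act on $\fl_\F(x)$. We first construct a
$\T$-stable lattice. In this proof $u_i$ means $\tilde y_i/y_i$.

For $x_0\in\C$, consider the vertices $(i,t)$, $0\le t<2d_i$, with
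$y_i(x_0+t-d_i)=0$. They are pairwise non-adjacent. Indeed, if $(i,t)$
and $(j,t')$ were adjacent with $t<t'$, then $Q_i(x_0+t)=0$, contrary to
genericity. Let $U_{x_0}$ be the product of the elements
$\exp(u_i(x+t-d_i)e_{i,t})$ over these vertices. Let $\M$ be the
$\F[x]$-lattice obtained from $\fl_\F[x]$ by applying $\Ad U_{x_0}$ to
its localization at each $x_0$. Only finitely many $U_{x_0}$ are
non-trivial.

Let $U$ be the part of $U_{x_0}$ with $t>0$. Then
\[
(\sigma\tau_1U_{x_0+1})^{-1}e^{E_0}U_{x_0}
=U^{-1}\exp\Big(\sum_ib_ie_{i,0}\Big)U,
\]
where $b_i$ is obtained from $u_i^+-u_i^-$ by omitting a summand if it
has a pole at $x_0$. Suppose that $n>0$ vertices of $U$ are adjacent to
$(i,0)$. Then $b_i=2d_iR_i$ vanishes at $x_0$ to order at least $n$,
while $\Ad(U^{-1})e_{i,0}$ has a pole of order at most $n$. So the
displayed element and its inverse act regularly at $x_0$. Hence
$\T\M=\M$.

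Put $Y=\prod_{i}\prod_{0\le t<2d_i}y_i(x+t-d_i)^{H_{i,t}}$. Then
\[
\Ad(Y)E_0=\sum_i2d_iT_i\frac{y_i^-}{y_i^+}e_{i,0},\qquad
\sigma\tau_1Y=Y\prod_i\Big(\frac{y_i^+}{y_i^-}\Big)^{H_{i,0}}.
\]
Filter $\M$ by the degree of $\Ad(Y)\eta$ at $x=\infty$. The terms of
the filtration are finite-dimensional and $\T$-stable. In large degrees
the successive quotients are $\fl_\F$, and $\T$ acts on them as $\sigma$
times an inner automorphism.

Let $\varrho$ be the rank of the reductive algebra $\fl_\F^\sigma$. Any
such automorphism fixes a subspace of dimension at least $\varrho$,
because a general one is conjugate to $\sigma$ times an element of a
maximal torus of the centralizer of $\sigma$. So the generalized
$1$-eigenspace $\M^1$ of $\T$ has dimension at least $\varrho$ in each
large degree. Since $\T x=(x+1)\T$, the space $\M^1$ is an
$\F[x]$-module, of rank at least $\varrho$. On it $\log\T$ is locally
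nilpotent and $[\log\T,x]=1$. Hence $\M^1=\F[x]\otimes\ker(\T-1)$.

We obtain $\F$-independent flat elements $\eta_1,\dots,\eta_\varrho$,
and we may take them in $\fl\otimes\C(x)$. For large $j$ the elements
$\mu^{-j}\eta_a$ are flat in $\tilde\n_-\otimes\K$. Those with $j\le n$
give $\varrho n-O(1)$ independent vectors $\xi(\eta)$ in
$\tilde\n_-^\sigma$, of height at least $-n\hgt\mu-O(1)$. By
\eqref{derived}, the codimension of $\n_-$ in this range is
$\varrho'n+O(1)$, where $\varrho'<\varrho$ is the dimension of the center
of $\fl_\F^\sigma$. So some non-zero $\xi(\eta)$ lies in $\n_-$.
\end{proof}

\subsection{The converse}
We need a periodic billiard trajectory in the fundamental alcove of
$\tilde\g$. Let $r_t$ be the product of the commuting reflections in the
roots $\al_{i,t}$, $i=1,\dots,r$.

\begin{lem}\label{billiard}
There is a continuous family $\nu_\vt$, $\vt\in\mathbb R$, of linear
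functions on the root lattice, affine in $\vt$ between integers, with
the following properties. Each $\nu_\vt$ takes the same value on all
null roots, and $\nu_{\vt+1}\circ\sigma=\nu_\vt$. We have
$\nu_\vt(\al_{i,t})\ge0$, with equality exactly for
$\vt\in t+2d_i\Z$. The one-sided derivatives $v^\pm$ at an integer $t$
satisfy $v^+=v^-\circ r_t$.
\end{lem}
\begin{proof}
Let $\kappa_{i,t}(\vt)$ be the piecewise linear interpolation of
$k_i\vt^2$ at the points $t+2d_i\Z$. Put
\[
\nu_\vt(\al_{i,t})=\epsilon_i+\sum_{j,t'}\kappa_{j,t'}(\vt)\al_{i,t}(H_{j,t'}).
\]
Subtracting $k_j\vt^2$ from each $\kappa_{j,t'}$ does not change the
sum. So it is an even $2d_i$-periodic function of $\vt-t$. Choose
$\epsilon_i$ so that $\nu_t(\al_{i,t})=0$. On $[t,t+2d_i]$ the function
is concave and not affine, so it is positive in the interior. Finally,
$v^+-v^-$ is a combination of the $H_{i,t}$, and
$v^+(\al_{i,t})=-v^-(\al_{i,t})$ by evenness. This gives
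$v^+=v^-\circ r_t$.
\end{proof}

\begin{prop}\label{conv}
If $\y$ is minimal, some $T_i$ is non-constant and $\ker d\Phi\ne0$,
then $\y$ is reducible.
\end{prop}
\begin{proof}
Rescale the $T_i$ so that $R_i$ has leading coefficient $\sqrt{k_i}$.
This affects neither $P$ nor reducibility. Put $m(\al_{i,t})=m_i\ge1$.
Pairing the degrees of the $R_i$ with a positive null vector of $A^t$,
we see that some $m_i>1$. So $\bar m>1$. Take $0\ne\xi\in\ker d\Phi$ and
$\eta=(\Ad(\gamma)\xi)_-$. By Lemma \ref{flat},
\begin{equation}\label{period}
\tau_N\eta=\Ad(C)\eta,\qquad C=e^{E_{N-1}}\cdots e^{E_0}.
\end{equation}

{\it Step 1. The leading term of $\eta$.} Give $x^a\ell^j\fl_\beta$ the
{\it order} $a-m(\beta)$. Identify the elements of pure order $n$ with
$\fl[\ell]$ by setting $x=1$. The operator $\tau_N-\Ad C$ lowers the
order by at least one. Its leading part on order $n$ is $N\nabla_n$,
where
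\[
\nabla_n=m+n+\pa_\ell-\ad p.
\]
Let $\eta_0$ be the leading term of $\eta$, of order $n$. Then
$\nabla_n\eta_0=0$. Its component with the least eigenvalue of $m$ is
killed by $m+n+\pa_\ell$, and it determines the other components
recursively. So $\eta_0$ is free of $\ell$, and $m+n\ge0$ on its support.

Let $q$ be the component of $\eta_0$ of greatest height $b$. Then
$q\in\fs$, and $(m+n)q\in[p,\fl]$ is orthogonal to $q$. Hence
$(m+n)q=0$, and $n=-\bar mb$ by \eqref{aver}. If $\eta_0-q$ were
non-zero, the same argument would show that its greatest height is $b$.
So $\eta_0=q$. Since $\gamma$ has order at most zero, $\xi$ also has
order $n$, and $q$ is the component of $\xi$ with the least eigenvalue
of $m$. In particular $q\in\n_-$.

{\it Step 2. A constant solution.} Put $m'=m-\hgt$, so that
$\bar m'>0$. Expand
\[
x^{-m'}\eta=x^a(\zeta+\zeta'x^{-1}+\dots),\qquad 0\ne\zeta\in\fl[\ell].
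\]
Let $p_t=\sum_i2d_i\sqrt{k_i}\,e_{i,t}$ and
$C_\infty=e^{p_{N-1}}\cdots e^{p_0}=\exp(Np+\dots)$. Flatness gives
$\sigma\zeta=\Ad(e^{p_0})\zeta$. The first two terms of \eqref{period}
give $\Ad(C_\infty)\zeta=\zeta$ and
\[
N(m'+a+\pa_\ell)\zeta\in(\Ad C_\infty-1)\zeta'+[\fl,\zeta].
\]
As in \cite{DS}, we use \eqref{split} to find, height by height,
$g\in\exp\hat{\tilde\n}_+$ with $g^{-1}C_\infty g\in\exp\hat\fs$. The
operator $\Ad(g^{-1}C_\infty g)-1$ kills $\hat\fs$ and is bijective on
$[p,\hat\fl]$. So $q'=\Ad(g^{-1})\zeta$ lies in $\hat\fs[\ell]$.

Apply $\Ad(g^{-1})$ to the last displayed relation and project to
$\hat\fs$. Inner derivations contribute nothing, so
$(\bar m'\hgt+a+\pa_\ell)q'=0$. Thus $q'$ is free of $\ell$ and has the
single height $b'=-a/\bar m'$. It is the lowest component of $\zeta$.
The corresponding term of $\eta$ has order $-\bar mb'\le n$, so
$b'\ge b$. On the other hand $x^{-m'}q=x^{-\bar m'b}q$, so
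$-\bar m'b\le a$ and $b\ge b'$. Hence $q'=q$ and $\zeta=\Ad(g)q$.

{\it Step 3. The element $q$ is an eigenvector of every $\nu_\vt$.} Put
$\zeta_t=\sigma^t\zeta$, so that $\zeta_{t+1}=\Ad(e^{p_t})\zeta_t$. For
$t-1\le\vt\le t$, let $M(\vt)$ be the maximum of $\nu_\vt$ on the support
of $\zeta_t$. Since $p_t$ has $\nu_t$-degree zero, $M$ is well defined
at integers. It is periodic, and it is convex between integers.

By a computation in $SL_2$, $e^{p_t}=e^f\dot r_te^f$, where $f$ is a
combination of the $f_{i,t}$ and $\dot r_t$ represents $r_t$. Let
$\omega$ be the image under $\Ad e^f$ of the top $\nu_t$-component of
$\zeta_t$. The operator $\ad f$ raises $v^-$ and lowers $v^+$. So the
left derivative of $M$ at $t$ is the minimum of $v^-$ on the support of
$\omega$, and the right derivative is the maximum of $v^-$ on the same
set. Hence $M$ is convex, and being periodic it is constant. It follows
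that $\omega$ is homogeneous for $v^-$, and that $\dot r_t$ carries the
top component just before $t$ to the top component just after $t$.

Fix $\vt\in(-1,0)$. Let $\zeta^\circ$ be the top $\nu_\vt$-component of
$\zeta$, and let $\beta$ be the sum of the roots in its support. We have
shown that $\sigma\beta=r_0\beta$. The element $r_0$ changes only one
coefficient in each $\sigma$-orbit of vertices. This forces
$\sigma\beta=\beta=r_0\beta$, so $\beta$ vanishes on all $H_{i,t}$.

Suppose that $M>\bar\nu_\vt b$. The operators $\ad\zeta$ and $\ad q$
have the same characteristic polynomial over $\C[\mu^{\pm1}]$. Its
$j$-th coefficient has $\nu_\vt$-degree $j\bar\nu_\vt b<jM$. So
$\ad\zeta^\circ$ is nilpotent. By the Jacobson-Morozov theorem over
$\C((\mu))$, we have $[H,\zeta^\circ]=\zeta^\circ$ for some
$H\in\hat\fl$. Taking the part of $\nu_\vt$-degree zero, we may assume
that $H$ is a combination of the $H_{i,t}$. Then $\beta(H)\ne0$, which
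is a contradiction.

Thus $\nu_\vt\le\bar\nu_\vt b$ on the support of $q$, and equality holds
by \eqref{aver}. By continuity and $\sigma$-invariance this is true for
all $\vt$.

{\it Step 4. The element $q$ commutes with $E_0$.} Put $\fk=\ker\ad q$
and $\fm=[q,\fl]$. Both are stable under $\ad\fk$, $m$, $\hgt$ and all
$\nu_\vt$. The zeros of $\vt\mapsto\nu_\vt(\al_{i,t})$ determine $d_i$
and $t$. So the coordinate projection $\operatorname{pr}_{d,t}$ of
$\fl_1$, the space of height one, onto the span of the $e_{i,t}$ with
$d_i=d$ preserves $\fk\cap\fl_1$ and $\fm\cap\fl_1$. With
$e(x)=\sum R_i(x)e_i$ we have
\[
E_t=\sum_d2d\operatorname{pr}_{d,t}e(x+t).
\]

Suppose that the $\fm$-component $e^\fm$ is non-zero, of order $-1-j$
and with leading term $\varepsilon$. Since $p\in\fk$, we have $j\ge1$.
Define $C^\fk$ like $C$, using the $\fk$-components of the $E_t$. The
$\fm$-component of \eqref{period} is
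\[
(\tau_N-\Ad C^\fk)\eta^\fm=N[e^\fm,q]+\text{terms of order less than }n-1-j.
\]
Since $\fs\subset\fk$, each $\nabla_a$ raises the greatest height of a
non-zero element of $\fm[\ell]$ by exactly one. So $\eta^\fm$ has order
$n-j$. Write its leading term as $[\chi,q]$ with $\chi\in\fm[\ell]$.
Then $\nabla_{-j}\chi=\varepsilon$, so the greatest height of $\chi$ is
zero. The lowest component of $\chi$ is killed by $m-j+\pa_\ell$. But
this operator is injective in non-positive heights, a contradiction.

Hence $[E_0,q]=0$ in $\fl$. This lifts to $\tilde\g$ unless $b=-1$. If
$b=-1$, then $q$ is a multiple of $p^*$, so the $f_{i,0}$ occur in
$\eta$. This is excluded by the proof of Lemma \ref{flat}.
\end{proof}

Lemma \ref{red} and Propositions \ref{zero}, \ref{conv} prove Theorem
\ref{affine} for $A\ne A_1^{(1)}$.

\subsection{The type $A_1^{(1)}$}\label{a1}
Here $S_{12}=S_{21}=\{\pm1\}$. Let
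$\fl=\mathfrak{sl}_2[\lambda^{\pm1}]$ be the quotient of $\g$ by its
center, with $e_1=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$
and $e_2=\left(\begin{smallmatrix}0&0\\\lambda&0\end{smallmatrix}\right)$.
Put
\[
E=2R_1e_1+2R_2e_2,\qquad
\Lambda=\frac{1+E}{\sqrt{1-4\lambda R_1R_2}}\in\exp\hat\n_+.
\]
For $J=f_i+u_iH_i$, matrix multiplication gives
$(1+E)J^--J^+(1+E)=D_iE$. Since $D_i(R_1R_2)=0$, we get
$\Ad(\Lambda)J^-=J^++(D_i\Lambda)\Lambda^{-1}$. This holds in $\hat\g$
as well, because the terms of height zero agree.

As in Lemma \ref{flat}, we obtain $\gamma$ with
$\gamma^+=\Lambda\gamma^-$ and the following criterion. For
$\xi\in\n_-$ and $\eta=(\Ad(\gamma)\xi)_-$, we have $\xi\in\ker d\Phi$
if and only if the Cartan component of $\Ad(\Lambda)\eta^-$ in $\hat\g$
vanishes.

Put $\chi=\eta^-(1+E)^{-1}$. The pairing of that Cartan component with a
grading derivation $\nu$ is the constant term of
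$\operatorname{tr}(\eta^-\Lambda^{-1}\nu(\Lambda))
=\operatorname{tr}(\chi\,\nu(E))$. So the criterion says that $\chi$ has
no term of height $-1$. For $j\ge0$ its components satisfy
$\chi_j=-\chi_{j-1}E$. Hence the criterion holds exactly when $\chi$ is
a Laurent polynomial in $\lambda$, and in that case
\[
\eta^-=\chi(1+E),\qquad\eta^+=(1+E)\chi.
\]

Let $\y$ be minimal and $0\ne\xi\in\ker d\Phi$. Then $\det\eta$ is
independent of $x$ and is divisible by $\det(1+E)=1-4\lambda T_1T_2$.
Step 1 of Proposition \ref{conv} applies to the equation
$\eta^+=\Ad(\Lambda)\eta^-$. It shows that the leading term of $\eta$ is
a non-zero multiple of an odd power of the matrix $p$. So
$\det\eta\ne0$, and $T_1T_2$ is constant.

Conversely, let $T_1,T_2$ be constant and let $\y$ be a Bethe tuple.
Then $y_1$ and $y_2$ are coprime. Put $u_i=\tilde y_i/y_i$. Take
$U_{x_0}=1+u_ie_i$ at the roots of $y_i$, and $U_{x_0}=1$ elsewhere. For
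$j\ne i$ we have
\begin{align*}
(1+E)(1+u_i^-e_i)&=1+u_i^+e_i+2R_je_j(1+u_i^-e_i),\\
(1-u_i^+e_i)(1+E)&=1-u_i^-e_i+2R_j(1-u_i^+e_i)e_j.
\end{align*}
These matrices are regular at the roots of $y_i^-$ and $y_i^+$
respectively, and their determinant does not depend on $x$. So the
lattice argument of Proposition \ref{zero} applies, with $\sigma=1$ and
$Y=y_1^{H_1}y_2^{H_2}$. It gives a non-zero $\eta\in\fl\otimes\C(x)$
with $\eta^+=\Ad(\Lambda)\eta^-$.

Multiply $\eta$ by $\lambda^{-j}(1-4\lambda T_1T_2)$ with $j$ large.
Then $\eta$ has negative height and $\chi$ is a Laurent polynomial. So
$(\Ad(\gamma^{-1})\eta)_-$ is a non-zero element of $\ker d\Phi$. This
completes the proof of Theorem \ref{affine}.

\end{document}
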